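\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\title[A short proof of the classification of the WLP for uniform powers]
{A short proof of the classification of the Weak Lefschetz property for
  $n+1$ uniform powers of general linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13E10; Secondary: 13C40, 13D40, 14C20}
\keywords{powers of linear forms, almost complete intersections, Weak
  Lefschetz property, inverse systems}

\begin{document}
\begin{abstract}
  Boij and Lundqvist determined when the quotient of a polynomial ring
  in $n$ variables by the $d$'th powers of $n+1$ general linear forms
  has the Weak Lefschetz property. We give a short and self-contained
  proof of their theorem, free of computer calculations. The main step
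  is to read off an element in the kernel of the multiplication map
  from one coefficient of a power series.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field of characteristic zero, and write $R_{n,m,d}$
for the quotient of a polynomial ring over $\Bbbk$ in $n$ variables by
the $d$'th powers of $m$ general linear forms. A linear form $\ell$ is
a \emph{Lefschetz element} of a graded artinian algebra $A$ if each of
the maps $\times\ell\colon A_{j-1}\to A_j$ is injective or surjective,
and $A$ has the \emph{Weak Lefschetz property} (WLP) if it has a
Lefschetz element.

The complete intersections $R_{n,n,d}$ have the WLP by a theorem of
Stanley \cite{Stanley}, but one more generator changes the picture.
For $R_{n,n+1,d}$, the property still holds when $n\le 3$, by results
of Harima, Migliore, Nagel, and Watanabe \cite{HMNW} and of Schenck
and Seceleanu \cite{SS}. Migliore, Mir\'o-Roig, and Nagel \cite{MMN}
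settled the case of even $n$, where failure is the rule, and made a
conjecture for odd $n$. After progress by Mir\'o-Roig \cite{M}, Nagel
and Trok \cite{NT}, Ilardi and Vall\`es \cite{IV}, and Mir\'o-Roig and
Tran \cite{MT}, the classification was completed by Boij and
Lundqvist.

\begin{tm}[{\cite[Theorem 1.1]{BL23}}] \label{thm:main}
  For positive integers $n$ and $d$, the algebra $R_{n,n+1,d}$ has the
  WLP if and only if $n\le 3$, or $d=1$, or $(n,d)$ is one of $(4,2)$,
  $(5,2)$, $(5,3)$, $(7,2)$.
\end{tm}

The proof in \cite{BL23} compares the degree of the Hilbert series of
$R_{n-1,n+1,d}$ with the degree predicted by Fr\"oberg's conjecture.
The latter is estimated by an induction, many of whose base cases are
checked by computer. Ten pairs $(n,d)$ escape the estimate and are
decided by further computations.

In this paper we give a proof in which no Hilbert series is computed
or estimated. Put $M=(n+1)(d-1)$. We show that injectivity breaks down
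no later than in degree $\lceil (M+2)/3\rceil$, by writing down an
element in the kernel. Outside the cases listed in the theorem,
surjectivity has not yet set in at that degree, and so the WLP fails.
The listed cases are then treated by hand. The only result we assume
is Macaulay duality.

The degree $\lceil (M+2)/3\rceil$ has appeared before. Booth, Singh,
and Vraciu \cite{BSV} proved injectivity below it for $d=2,3$, and
constructed a kernel element for $d=2$; see also \cite{JLMOS} for
kernel elements in the squarefree case. Recently, Boij and Lundqvist
\cite[Section 3]{BL26} showed for all $d$ that this is the degree in
which the first unexpected syzygies occur. Their argument rests on the
dimension formula of Laface, Postinghel, and Santana S\'anchez
\cite{LPS} and on the results of \cite{BL23}. What is new here is the
direct construction of a kernel element for all $n$ and $d$
(Proposition~\ref{prop:kernel}), and the resulting proof of
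Theorem~\ref{thm:main}.

Several of our tools are borrowed, although we prove what we need. The
determinants in Section~\ref{sec:cokernel} are due to Castravet and
Tevelev \cite[Theorem 1.1]{CT}, and the idea of multiplying such forms
to rule out surjectivity is taken from \cite{BL23}. The degree bound
on a generating series in Section~\ref{sec:kernel} is of the kind used
by Feigin and Feigin \cite{FF} for fusion products of
$\mathfrak{sl}_2$-modules. In Section~\ref{sec:remaining} we
interpolate by products of linear forms, in the manner of Catalisano,
Trung, and Valla \cite{CTV}, and we apply a Cremona transformation, a
technique used for this problem in \cite{MMN}.

Section~\ref{sec:prel} fixes coordinates. Sections~\ref{sec:cokernel}
and~\ref{sec:kernel} deal with the cokernel and the kernel, and
together they prove every case of failure. The cases where the WLP
holds are in Section~\ref{sec:remaining}.

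\section{Preliminaries} \label{sec:prel}

Since $R_{n,n+1,1}=\Bbbk$ has the WLP, we assume from now on that
$d\ge2$, and we put
\[
  e=d-1,\qquad M=(n+1)e.
\]

Any $n$ of our $n+1$ general linear forms are independent, so after
rescaling them we may assume that their only linear relation is that
they sum to zero. Hence $R_{n,n+1,d}$ is isomorphic to
\[
  A=S/\langle x_1+\dots+x_{n+1},\,x_1^d,\dots,x_{n+1}^d\rangle,
  \qquad\text{where } S=\Bbbk[x_1,\dots,x_{n+1}].
\]
Being a Lefschetz element is a Zariski open condition. Thus if $A$ has
the WLP, it has a Lefschetz element
$\ell=a_1x_1+\dots+a_{n+1}x_{n+1}$ with distinct coefficients. We fix
arbitrary distinct $a_1,\dots,a_{n+1}\in\Bbbk$, and our task is to
decide whether this $\ell$ is a Lefschetz element. Let
\[
  p_s=a_1^sx_1+\dots+a_{n+1}^sx_{n+1}\qquad (s\ge0),
\]
so that $p_0=0$ in $A$ and $p_1=\ell$. Let $\mu_j\colon A_{j-1}\to A_j$
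be multiplication by $\ell$, and let $B=A/\ell A$. Then $\mu_j$ is
surjective if and only if $B_j=0$, and in that case all later maps are
surjective as well.

We let $x_i$ act on $\Bbbk[X_1,\dots,X_{n+1}]$ as
$\partial/\partial X_i$, and denote the action by $\circ$. The inverse
system of $B$ is the space of polynomials annihilated by the ideal
defining $B$, that is,
\[
  B^\vee=\{F \;:\; p_0\circ F=p_1\circ F=0 \text{ and }
  \deg_{X_i}F\le e \text{ for all } i\}.
\]
Macaulay duality says that $\circ$ gives a perfect pairing between
$B_j$ and $B^\vee_j$. Since $p_0$ and $p_1$ act as derivations, the
polynomials that they annihilate form a ring.

\section{Non-zero elements in the cokernel} \label{sec:cokernel}

For a subset $T\subseteq\{1,\dots,n+1\}$ of size $2k+1\ge3$, let $F_T$
be the determinant of the square matrix with rows
\[
  \begin{bmatrix}
    1&a_i&\cdots&a_i^k&X_i&a_iX_i&\cdots&a_i^{k-1}X_i
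  \end{bmatrix},\qquad i\in T.
\]

\begin{lm} \label{lemma:det}
  The form $F_T$ has degree $k$ and is annihilated by $p_0$ and
  $p_1$. It has degree one in $X_i$ for $i\in T$, and involves no
  other variables. If $|T|=3$, then $p_2\circ F_T$ is a non-zero
  constant.
\end{lm}

\begin{proof}
  By Laplace expansion along the last $k$ columns, $F_T$ is a linear
  combination of the squarefree monomials of degree $k$ in the $X_i$
  with $i\in T$. Each coefficient is, up to sign, a product of two
  Vandermonde determinants, and so is non-zero. Applying $p_t$ gives a
  sum of $k$ determinants, in each of which one column $(a_i^sX_i)$,
  $0\le s<k$, is replaced by $(a_i^{s+t})$. For $t=0,1$ this repeats a
  column. For $k=1$ and $t=2$ it gives a Vandermonde determinant.
\end{proof}

Consequently, a product of forms $F_T$ is a non-zero element of
$B^\vee$ whenever no index is used more than $e$ times. We apply this
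first with small sets $T$ and then with large ones.

\begin{lm} \label{lemma:p2}
  If $n\ge2$ and $3r\le M$, then $p_2^r\ne0$ in $B$.
\end{lm}

\begin{proof}
  Write the sequence $1,2,\dots,n+1$ down $e$ times in a row, and cut
  its first $3r$ terms into consecutive triples $T_1,\dots,T_r$. The
  product $F$ of the linear forms $F_{T_1},\dots,F_{T_r}$ lies in
  $B^\vee$, and $p_2^r\circ F=r!\prod_s(p_2\circ F_{T_s})\ne0$.
\end{proof}

\begin{prop} \label{prop:cokernel}
  Let $n\ge4$ and $(n,d)\notin\{(4,2),(5,2),(5,3),(7,2)\}$. Then
  $B_j\ne0$ for some $j$ with $3j\ge M+2$.
\end{prop}

\begin{proof}
  Let $k=\lfloor n/2\rfloor$ and let $T$ have size $2k+1$. Then
  $F_T^e\in B^\vee$, so $B_{ke}\ne0$. The number
  \[
    3ke-M=\begin{cases}
      (n-2)e/2&\text{if $n$ is even,}\\
      (n-5)e/2&\text{if $n$ is odd}
    \end{cases}
  \]
  is at least $2$ unless $n=5$ or $(n,d)\in\{(4,2),(7,2)\}$. It
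  remains to consider $n=5$, where $e\ge3$ and $M=6e$. Here the
  product
  \[
    F_{\{1,2,3\}}\,F_{\{1,2,4,5,6\}}\,F_{\{1,3,4,5,6\}}\,
    F_{\{2,3,4,5,6\}}^{\,e-2}
  \]
  uses the index $1$ three times and every other index $e$ times. It
  therefore lies in $B^\vee$, and its degree is $j=2e+1$.
\end{proof}

\section{A non-zero element in the kernel} \label{sec:kernel}

We now come to the main step.

\begin{prop} \label{prop:kernel}
  If $n\ge2$ and $3j\ge M+2$, then one of the maps $\mu_1,\dots,\mu_j$
  is not injective.
\end{prop}

\begin{proof}
  Let $r=\lfloor M/3\rfloor$. Then $r<j$, and $r+2j>M$ since
  $3r+6j\ge(M-2)+2(M+2)$. In the power series ring $A[[z]]$, put
  \[
    Q=\prod_{i=1}^{n+1}(1-a_iz)^e,\qquad
    y=\sum_{i=1}^{n+1}\frac{x_i}{1-a_iz}=\sum_{s\ge0}p_sz^s .
  \]
  Because $x_i^{e+1}=0$, the series $Qy^j$ is a $\Bbbk$-linear
  combination of products
  \[
    \prod_{i=1}^{n+1}x_i^{c_i}(1-a_iz)^{e-c_i},\qquad
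    0\le c_i\le e,\quad c_1+\dots+c_{n+1}=j.
  \]
  Hence it is a polynomial in $z$ of degree at most $M-j$. In
  particular, its coefficient of $z^{j+r}$ is zero.

  On the other hand, $p_0=0$ gives $y=z(\ell+zw)$ with
  $w=p_2+p_3z+\cdots$, so
  \[
    Qy^j=\sum_{s=0}^j\binom js\ell^{j-s}z^{j+s}w^sQ .
  \]
  Only the terms with $s\le r$ contribute to the coefficient of
  $z^{j+r}$. The term $s=r$ contributes $\binom jr\ell^{j-r}p_2^r$,
  and the others contribute multiples of $\ell^{j-r+1}$. Thus there is
  an element $G\in A_r$ with
  \[
    \ell^{j-r}G=0\qquad\text{and}\qquad
    G\equiv\binom jr p_2^r\pmod{\ell A}.
  \]
  By Lemma~\ref{lemma:p2}, $G\ne0$. So the composition
  $\mu_j\cdots\mu_{r+1}$ is not injective.
\end{proof}

\begin{tm} \label{thm:failure}
  If $n\ge4$, $d\ge2$, and $(n,d)\notin\{(4,2),(5,2),(5,3),(7,2)\}$,
  then $A$ does not have the WLP.
\end{tm}

\begin{proof}
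  Take $j$ as in Proposition~\ref{prop:cokernel}. None of
  $\mu_1,\dots,\mu_j$ is surjective, and by
  Proposition~\ref{prop:kernel} one of them is not injective. Hence no
  $\ell$ with distinct coefficients is a Lefschetz element.
\end{proof}

\section{The remaining cases and the proof of
  Theorem~\ref{thm:main}} \label{sec:remaining}

For the positive part of the classification we need one lemma on
injectivity and one on surjectivity. Let $P=S/\langle p_0,p_1\rangle$.
Since $a_n\ne a_{n+1}$, we can eliminate $x_n$ and $x_{n+1}$ and
identify $P$ with $\Bbbk[x_1,\dots,x_{n-1}]$. The two eliminated
variables become non-zero multiples of
\[
  u=\sum_{i=1}^{n-1}(a_i-a_{n+1})x_i\qquad\text{and}\qquad
  v=\sum_{i=1}^{n-1}(a_i-a_n)x_i,
\]
so that $B=P/\langle x_1^d,\dots,x_{n-1}^d,u^d,v^d\rangle$.

\begin{lm} \label{lemma:inj}
  If $n\ge3$, $j<2d$, and $3j\le M+1$, then $\mu_j$ is injective.
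\end{lm}

\begin{proof}
  It suffices to show that a relation $\sum_{i=1}^{n+1}g_ix_i^d=0$ of
  degree $j$ in $P$ has all $g_i=0$. Indeed, if
  $\ell f=\sum g_ix_i^d$ in the domain $S/\langle p_0\rangle$, with
  $f$ of degree $j-1$, then $\ell$ will divide every $g_i$, and
  cancelling $\ell$ gives $f=0$ in $A$.

  Suppose that, after renumbering, $g_1\ne0$ in $P$. Write
  $g_1x_1^d=hx_1^c$, where $c\ge d$ and $h$ is not divisible by
  $x_1$. Then $h$ has degree $b=j-c\le e$, and it contains a monomial
  $x_2^{b_2}\cdots x_{n-1}^{b_{n-1}}$. Up to non-zero scalars, the
  linear forms $F_{\{i,n,n+1\}}$, $1\le i\le n-1$, are dual to
  $x_1,\dots,x_{n-1}$. Hence
  \[
    H=\prod_{i=2}^{n-1}F_{\{i,n,n+1\}}^{\,b_i}
  \]
  satisfies $h\circ H\ne0$. It does not involve $X_1$, and it has
  degree at most $b\le e$ in each variable.

  List the indices $2,\dots,n+1$ in increasing order, with $i$ written
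  $e-\deg_{X_i}H$ times. The list has $ne-3b$ entries. This is at
  least $2c$, because
  \[
    2c+3b=3j-c\le M+1-d=ne .
  \]
  No index occurs more than $e<c$ times. So for $s=1,\dots,c$, the
  entries in positions $s$ and $s+c$ differ, and together with the
  index $1$ they form a triple $T_s$. The form
  $F=HF_{T_1}\cdots F_{T_c}$ is annihilated by $p_0$, $p_1$, and
  $x_2^d,\dots,x_{n+1}^d$, so the relation gives $hx_1^c\circ F=0$.
  But $x_1^c\circ F$ is a non-zero scalar multiple of $H$, and
  $h\circ H\ne0$. This is a contradiction.
\end{proof}

\begin{lm} \label{lemma:surj}
  We have $B_j=0$ if $n=3$ and $3j>4e$, and also if $(n,d,j)$ is one
  of $(4,2,3)$, $(5,2,3)$, $(7,2,4)$, $(5,3,5)$.
\end{lm}

\begin{proof}
  Suppose that $B_j\ne0$. By Macaulay duality for $P$, there is a
  non-zero form $F(X_1,\dots,X_{n-1})$ of degree $j$ that has degree
  at most $e$ in each variable and is annihilated by $u^d$ and
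  $v^d$. The last condition says that $F$ has multiplicity at least
  $j-e$ at the coefficient vectors of $u$ and $v$, as one sees by
  taking $u$ or $v$ as a coordinate. Consider the Cremona transform
  \[
    F^*=(X_1\cdots X_{n-1})^e\,F(1/X_1,\dots,1/X_{n-1}).
  \]
  This is a non-zero form of degree $(n-1)e-j$, again of degree at
  most $e$ in each variable. Inversion is an automorphism of the open
  set where no coordinate vanishes, so $F^*$ has multiplicity at least
  $j-e$ at the two points
  \[
    U=\Bigl(\frac1{a_i-a_{n+1}}\Bigr)_{i<n}\qquad\text{and}\qquad
    V=\Bigl(\frac1{a_i-a_n}\Bigr)_{i<n}.
  \]
  The ratios $V_i/U_i=1+(a_n-a_{n+1})/(a_i-a_n)$ are distinct, so all
  $2\times2$ minors of the matrix with rows $U$ and $V$ are non-zero.

  If $n=3$, then $F^*$ is a binary form of degree $2e-j$ with at least
  $2(j-e)$ roots, counted with multiplicity. This contradicts $3j>4e$.

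  In the cases $(4,2,3)$, $(5,2,3)$, and $(7,2,4)$, the degree of
  $F^*$ is $0$, $1$, and $2$, respectively. This is less than its
  multiplicity at $U$, which is impossible.

  In the case $(5,3,5)$, the form $F^*$ is a cubic with triple points
  at $U$ and $V$, so it descends to a binary cubic on
  $\Bbbk^4/\langle U,V\rangle$. As it has no term $X_i^3$, it vanishes
  at the four unit vectors. Their images in the quotient are pairwise
  independent, since the minors above are non-zero. A binary cubic
  with four distinct roots is zero, and we again have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The case $d=1$ was noted in Section~\ref{sec:prel}, and
  Theorem~\ref{thm:failure} gives every case of failure. We show that
  $\ell$ is a Lefschetz element in the other cases.

  Let $n\le2$. Below degree $d$, the algebra $A$ agrees with the
  polynomial ring $S/\langle p_0\rangle$, so $\mu_j$ is injective for
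  $j<d$. Since $P$ is $\Bbbk$ or $\Bbbk[x_1]$, we have $B_d=0$, and
  $\mu_j$ is surjective for $j\ge d$.

  In the remaining cases, put $q=\lfloor(M+1)/3\rfloor$. For $n=3$ we
  have $q\le(4e+1)/3<2d$ and $3(q+1)>4e$. For $(n,d)=(4,2)$, $(5,2)$,
  $(7,2)$, $(5,3)$ we have $q=2,2,3,4$, respectively, and again
  $q<2d$. Hence $\mu_j$ is injective for $j\le q$ by
  Lemma~\ref{lemma:inj}. By Lemma~\ref{lemma:surj} we have
  $B_{q+1}=0$, so $\mu_j$ is surjective for $j>q$.
\end{proof}

\end{document}
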